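\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}

\title{\bf A SHORT PROOF OF THE GALOIS CORRESPONDENCE FOR QUANTUM GROUPOIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nikshych and Vainerman which
identifies the intermediate von Neumann algebras of a finite index depth 2
inclusion of II$_1$ factors with the left coideal $*$-subalgebras of a
quantum groupoid. Both directions are read off from the commutation rule of
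the crossed product, by means of one lemma valid for every faithful action.
The same lemma classifies weakly closed bimodules in crossed products of
von Neumann algebras of any type, under a relative commutant condition.
\end{abstract}


\section{Introduction}

This note returns to the Galois correspondence found by D.~Nikshych and
L.~Vainerman in \cite{NV3}. Let $N\subset M\subset M_1\subset M_2$ be the
Jones tower of a depth 2 inclusion of II$_1$ factors of finite index,
irreducible or not. By their earlier work \cite{NV2}, $M_2$ is the crossed
product of $M_1$ by the quantum groupoid $B=M'\cap M_2$. The main theorem of
\cite{NV3} states that the von Neumann algebras $K$ between $M_1$ and $M_2$
form a lattice isomorphic to that of the left coideal $*$-subalgebras $I$
of $B$.

For Kac algebras and quantum groups such correspondences go back to
\cite{ILP} and \cite{E}. These papers, like the later treatments in \cite{T}
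and \cite{JP}, deal with irreducible inclusions. In the reducible case the
only proof we know is that of \cite{NV3}, which is repeated in the survey
\cite{NV4}. Its main step shows that $M'\cap K$ is a coideal by passing to the
dual quantum groupoid $N'\cap M_1$ and checking that the annihilator of
$M'\cap K$ is an ideal there. This requires the explicit duality form (built
from two Jones projections and a Watatani index), a Pimsner--Popa identity,
and a commuting square. The equality $(M_1\rtimes I)\cap B=I$ and the weak
closedness of $M_1\rtimes I$ are separate points, which are taken there as
evident.

We replace all of this by one observation. If $B$ acts faithfully on $P$ and
$V\subset B$ is a left module over the target subalgebra $B_t$, then for
$b\in B$
$$
bP\subset PV \quad\Longleftrightarrow\quad \Delta(b)\in B\otimes V .
$$
From right to left, this makes $M_1\rtimes I$ an algebra. From left to right,
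it shows both that $(M_1\rtimes I)\cap B=I$ and that $K\cap B$ is a coideal.
Neither the dual quantum groupoid nor the way in which $\Delta$ is
constructed from the tower plays any role.

Two ingredients are borrowed. The one-line proof of $K=M_1(K\cap B)$ by a
conditional expectation is taken from \cite{NV3}. The description of a tensor
product over $B_t$ as the range of $\Delta(1)$ is standard in the
representation theory of quantum groupoids \cite{BSz}, and it appears for a
different purpose in (\cite{NV3}, Section 5). Moreover, comparing
coefficients in a commutation rule is a traditional device in the Galois
theory of outer actions on rings; see \cite{MY} for Hopf algebras.

Section 2 recalls what is needed to state the theorem. The observation above
is proved in Section 3 (Lemma~\ref{criterion}). In Section 4 we deduce the
correspondence (Theorem~\ref{galois}) and its consequence for finite depth
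subfactors (Corollary~\ref{finite depth}).

The Appendix, which is not needed for these results, removes the conditional
expectation as well. This extends the correspondence to algebras of any type
and to bimodules, which were studied for group actions in \cite{CS}.


\section{Preliminaries}

Comultiplications are written $\Delta(b)=b\1\otimes b\2$, with summation
understood. The weak topology of a von Neumann algebra always means the
$\sigma$-weak one, and $XY$ denotes the linear span of the products $xy$,
$x\in X$, $y\in Y$.

A {\em quantum groupoid}, or weak Hopf $C^*$-algebra \cite{BNSz}, is a finite
dimensional $C^*$-algebra $B$ equipped with a coalgebra structure
$(\Delta,\eps)$ and an invertible antipode $S$. The map $\Delta$ is a
$*$-homomorphism, but $\Delta(1)$ need only be a projection. The range of the
map $\eps_t(b)=\eps(1\1b)1\2$ is a unital $*$-subalgebra $B_t$, the
{\em target subalgebra}. The remaining axioms enter our proof through two
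elementary consequences (\cite{BNSz}, (2.4) and (2.31a)):
\begin{equation}\label{unit}
\Delta(1)\in B\otimes B_t,\qquad
1\1S^{-1}(z)\otimes 1\2=1\1\otimes 1\2z\quad (z\in B_t).
\end{equation}

An {\em action} of $B$ on a von Neumann algebra $P$ \cite{NSzW} is a left
$B$-module structure $\lact$ on $P$, given by weakly continuous maps, for which
$$
b\lact xy=(b\1\lact x)(b\2\lact y),\quad
(b\lact x)^*=S(b)^*\lact x^*,\quad
b\lact 1=\eps_t(b)\lact 1,
$$
and $z\mapsto z\lact 1$ is injective on $B_t$. We call it {\em faithful} if
$b\lact P=0$ only for $b=0$.

The {\em crossed product} $P\rtimes B$ is the quotient of the vector space
$P\otimes B$ by the relations
\begin{equation}\label{relations}
(S^{-1}(z)\lact x)\otimes b\ \equiv\ x\otimes zb\qquad (z\in B_t);
\end{equation}
here $S^{-1}(z)\lact x=x(z\lact 1)$. It is a von Neumann algebra containing
$P$ as a von Neumann subalgebra and $B$ as a unital $*$-subalgebra
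\cite{NSzW}. The class $[x\otimes b]$ of $x\otimes b$ is the product $xb$,
and the multiplication is determined by the commutation rule
\begin{equation}\label{rule}
bx=(b\1\lact x)\,b\2\qquad (b\in B,\ x\in P).
\end{equation}
The relations (\ref{relations}) identify $z\in B_t$ with $z\lact 1$, so that
$B_t\subset P$ inside $P\rtimes B$.

Now let $N\subset M$ be II$_1$ factors with $[M:N]=\lambda^{-1}<\infty$, and
let $N\subset M\subset M_1\subset M_2\subset\cdots$ be their Jones tower.
Write $\tau$ for the trace of $M_2$ and $E_K$ for the $\tau$-preserving
conditional expectation onto a von Neumann subalgebra $K\subset M_2$. If
$e_2$ is the Jones projection of $M\subset M_1$, then $M_1e_2M_1$ is weakly
dense in $M_2$ \cite{J}. By depth 2 we mean depth at most 2. The next result
supplies the objects in terms of which the correspondence is stated.

\begin{theorem}[\cite{NV2}, Sections 5 and 6]\label{setting}
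If $N\subset M$ has depth $2$, then the algebra $B=M'\cap M_2$, with a
suitable involution, is a quantum groupoid with $B_t=M'\cap M_1$. It acts on
$M_1$ by $b\lact x=\lambda^{-1}E_{M_1}(bxe_2)$, and for a canonical
invertible element $h\in B$ the map
$$
\theta: M_1\rtimes B\to M_2,\qquad [x\otimes b]\mapsto x\,hbh^{-1},
$$
is an isomorphism of von Neumann algebras.
\end{theorem}

In the notation of \cite{NV3}, $h=S(H)^{1/2}$. Its value will not matter.


\section{Coideals and crossed products}

\begin{definition}
A subspace $V\subset B$ is a {\em left coideal} if
$\Delta(V)\subset B\otimes V$. We write $\ell(B)$ for the set of
{\em left coideal $*$-subalgebras}, that is, of unital $*$-subalgebras of $B$
which are left coideals.
\end{definition}

Every $I\in\ell(B)$ contains $B_t$, since $\Delta(1)\in B\otimes I$ gives
$\eps(1\1b)1\2\in I$ for all $b\in B$.

\begin{lemma}\label{criterion}
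Let $B$ act faithfully on $P$, and let $V\subset B$ be a subspace with
$B_tV\subset V$. Then $PV$ is weakly closed in $P\rtimes B$, and for every
$b\in B$
$$
bP\subset PV \quad\Longleftrightarrow\quad \Delta(b)\in B\otimes V .
$$
\end{lemma}

\begin{proof}
Let $B\otimes B$ act on $P\otimes B$, by $\lact$ on the first factor and by
left multiplication on the second. By (\ref{unit}), $\Delta(1)$ takes the
same value on both sides of (\ref{relations}). Hence it defines a map
$$
\sigma:P\rtimes B\to P\otimes B,\qquad
\sigma(xb)=(1\1\lact x)\otimes 1\2b .
$$
Rule (\ref{rule}) for $b=1$ shows that $\sigma$ is a section of the quotient
map $\mu:P\otimes B\to P\rtimes B$. We have $\mu(P\otimes V)=PV$, and
$\sigma(PV)\subset P\otimes V$ because $\Delta(1)\in B\otimes B_t$. Therefore
\begin{equation}\label{preimage}
PV=\sigma^{-1}(P\otimes V).
\end{equation}

Since $\Delta(1)\Delta(b)=\Delta(b)$, rule (\ref{rule}) gives
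$$
\sigma(bx)=(b\1\lact x)\otimes b\2 .
$$
So $bP\subset PV$ holds if and only if $f(b\2)\,b\1\lact x=0$ for all
$x\in P$ and all linear functionals $f$ on $B$ that vanish on $V$. By
faithfulness this means that $(\id\otimes f)\Delta(b)=0$ for all such $f$,
that is, $\Delta(b)\in B\otimes V$.

Finally, the range of the idempotent $\Delta(1)$ is weakly closed in
$P\otimes B$, and $\sigma$ is the inverse of the restriction of $\mu$ to this
range. A weak$^*$ continuous linear bijection between dual Banach spaces has
a weak$^*$ continuous inverse. Thus $\sigma$ is weakly continuous, and $PV$
is weakly closed by (\ref{preimage}).
\end{proof}


\section{The Galois correspondence}

Let $\ell(M_1\subset M_2)$ be the set of von Neumann algebras $K$ with
$M_1\subset K\subset M_2$; they need not be factors. Ordered by inclusion,
both $\ell(M_1\subset M_2)$ and $\ell(B)$ are lattices, in which the meet is
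the intersection and the join is the generated von Neumann algebra. For
$I\in\ell(B)$ let $M_1\rtimes I$ be the span of the classes $[x\otimes b]$
with $x\in M_1$ and $b\in I$.

\begin{theorem}[\cite{NV3}, Theorem 4.3]\label{galois}
Let $N\subset M$ be a depth $2$ inclusion of II$_1$ factors of finite index,
and let $B$ and $\theta$ be as in Theorem~\ref{setting}. Then
$$
\phi(K)=\theta^{-1}(M'\cap K)\qquad\mbox{and}\qquad
\psi(I)=\theta(M_1\rtimes I)
$$
are mutually inverse lattice isomorphisms between $\ell(M_1\subset M_2)$ and
$\ell(B)$.
\end{theorem}

\begin{proof}
Put $P=M_1$. The action is faithful: if $E_{P}(bPe_2)=0$, then
$\tau(bPe_2P)=0$, and so $b=0$. Thus Lemma~\ref{criterion} applies.

From now on we identify $P\rtimes B$ with $M_2$ by means of $\theta$. This
map fixes $P$ and carries $B$ onto $hBh^{-1}=M'\cap M_2$, so the two formulas
become $\phi(K)=K\cap B$ and $\psi(I)=PI$.

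Let $I\in\ell(B)$. By the lemma, $PI$ is weakly closed and $IP\subset PI$.
The latter inclusion makes $PI$ closed under products and adjoints, so
$PI\in\ell(M_1\subset M_2)$. If $b\in PI\cap B$, then $bP\subset PI$. By the
lemma $\Delta(b)\in B\otimes I$, whence $b=\eps(b\1)b\2\in I$. This proves
$PI\cap B=I$.

Let $K\in\ell(M_1\subset M_2)$. Then $I=K\cap B$ is a unital $*$-subalgebra
containing $B_t$. The expectation $E_K$ is an $M$-bimodule map, so it
preserves $B=M'\cap M_2$, and
$$
K=E_K(PB)=P\,E_K(B)=PI .
$$
Hence $IP\subset K=PI$, and the lemma gives $\Delta(I)\subset B\otimes I$,
that is, $I\in\ell(B)$.

We have shown that $\phi$ and $\psi$ are mutually inverse bijections. Both
preserve inclusions, and therefore meets and joins.
\end{proof}

For completeness we add the application to finite depth. The reduction to
depth 2 is the one used in \cite{NV3}.

\begin{corollary}\label{finite depth}
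Every inclusion $N\subset M$ of II$_1$ factors of finite index and finite
depth is isomorphic to $N\subset N\rtimes I$ for some quantum groupoid $B$
acting on $N$ and some $I\in\ell(B)$.
\end{corollary}

\begin{proof}
Put $M_0=M$ and $d_i=\dim Z(N'\cap M_i)$. Finite depth means that
$d_i=d_{i+2}$ for all large $i$, and depth 2 means that $d_0=d_2$
(\cite{GHJ}, 4.6). The Jones tower of $N\subset M_k$ begins with
$N\subset M_k\subset M_{2k+1}\subset M_{3k+2}$ \cite{PP}. For large $k$ we
have $d_k=d_{3k+2}$, so $N\subset M_k$ has depth 2. Two downward basic
constructions \cite{J} produce a Jones tower
$L_0\subset L_1\subset N\subset M_k$. A shift by two steps preserves the
higher relative commutants \cite{Bi}, so $L_0\subset L_1$ has depth 2 as
well. Apply Theorem~\ref{galois} to this tower with $K=M$.
\end{proof}


\section*{Appendix: Bimodules, and algebras of arbitrary type}

Once faithfulness was known, the trace served only to show that
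$K=P(K\cap B)$. This can also be deduced from the fact that a weakly closed
left ideal of a von Neumann algebra is generated by a unique projection. The
argument is a matrix analogue of the use of ideals of Fourier coefficients
in \cite{CS}.

\begin{thmA}
Let $B$ act faithfully on a von Neumann algebra $P$. Suppose that some von
Neumann subalgebra $Q\subset P$ commutes with $B$ in $P\rtimes B$ and
satisfies $Q'\cap P=B_t$. Then $V\mapsto PV$ and $X\mapsto X\cap B$ are
mutually inverse bijections between the left coideals of $B$ and the weakly
closed $P$-subbimodules of $P\rtimes B$. Under them, $\ell(B)$ corresponds to
the von Neumann algebras between $P$ and $P\rtimes B$.
\end{thmA}

\begin{proof}
For $z\in B_t$ one has $\Delta(z)=(z\otimes 1)\Delta(1)$ (\cite{BNSz},
Section 2.2). If $V$ is a left coideal and $v\in V$, it follows that
$zv=\eps(zv\1)v\2\in V$. By Lemma~\ref{criterion}, $PV$ is then a weakly
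closed $P$-bimodule. Any $b\in PV\cap B$ satisfies $bP\subset PV$, hence
$\Delta(b)\in B\otimes V$, hence $b\in V$.

Conversely, let $X$ be a weakly closed $P$-subbimodule and $V=X\cap B$, so
that $B_tV\subset V$. Fix a basis $c_1,\dots,c_n$ of $B$. The set
$$
L=\Big\{(x_{ij})\in M_n(P)\ \Big|\ \sum\nolimits_j x_{ij}c_j\in X
\mbox{ for all } i\Big\}
$$
is a weakly closed left ideal, so $L=M_n(P)q$ for a unique projection $q$.
A unitary $u\in Q$ commutes with every $c_j$. Viewed as a diagonal matrix, it
therefore satisfies $u^*Lu=L$, and so $u^*qu=q$. Thus all entries $q_{ij}$
lie in $Q'\cap P=B_t$, and the elements $v_i=\sum_j q_{ij}c_j$ belong to
$X\cap B=V$.

Given $y=\sum_j x_jc_j\in X$ with $x_j\in P$, the matrix all of whose rows
equal $(x_1,\dots,x_n)$ lies in $L$. Hence $x_j=\sum_i x_iq_{ij}$ and
$y=\sum_i x_iv_i$. This proves $X=PV$. In particular $VP\subset PV$, so $V$
is a left coideal by Lemma~\ref{criterion}.

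If $V\in\ell(B)$, then $VP\subset PV$ shows that $PV$ is a $*$-algebra
containing $P$. If $X$ is a $*$-algebra containing $P$, then $X\cap B$ is a
unital $*$-algebra. This gives the last assertion.
\end{proof}

Theorem~\ref{galois} is recovered by taking $P=M_1$ and $Q=M$.


\end{document}
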